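\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ld}{\underline{\dim}}
\newcommand{\ud}{\overline{\dim}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Singularity spectra of atomic Gaussian multiplicative chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Random measures, Gaussian multiplicative chaos, Liouville quantum gravity, Hausdorff dimension, multifractal formalism}
\subjclass[2020]{60G57, 60G15, 60G52, 28A78, 28A80}

\begin{abstract}
An atomic Gaussian multiplicative chaos is a stable random measure whose intensity is a subcritical or critical Gaussian chaos. This class contains the dual Liouville measure and the supercritical chaos. We prove, in every dimension, the conjecture of Barral, Jin, Rhodes and Vargas on the $L^q$-spectrum and the singularity spectrum of these measures, and we extend it to critical intensities. We also compute, almost surely and for all pairs of exponents at once, the Hausdorff dimension of the set of points with prescribed lower and upper local dimensions. The multifractal formalism holds for the lower local dimension. For the upper local dimension it fails on an explicit interval whenever the intensity is subcritical.
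\end{abstract}

\maketitle

\section{Introduction}

This paper determines the multifractal structure of the purely atomic measures which replace Gaussian multiplicative chaos beyond its phase transition. The two main examples are the dual Liouville measure of two-dimensional quantum gravity and the supercritical chaos.

The lower and upper local dimensions of a finite measure $\nu$ on $\R^d$ are
\[
\ld_\nu(x)=\liminf_{r\to0}\frac{\log\nu(B(x,r))}{\log r},\qquad
\ud_\nu(x)=\limsup_{r\to0}\frac{\log\nu(B(x,r))}{\log r}.
\]
Let $I=[0,1]^d$. We study the sets
\[
\underline E_\nu(\delta)=\{x\in I:\ld_\nu(x)=\delta\},\qquad
\overline E_\nu(\delta)=\{x\in I:\ud_\nu(x)=\delta\},
\]
and $E_\nu(\delta_1,\delta_2)=\underline E_\nu(\delta_1)\cap\overline E_\nu(\delta_2)$. Throughout, $\dim$ is the Hausdorff dimension. An equality $\dim E=s$ means that $E$ is empty if $s<0$, and that $E$ is non-empty and of dimension $s$ if $s\ge0$. Likewise, $\dim E\le s<0$ means that $E$ is empty.

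When the support of $\nu$ contains $I$, its $L^q$-spectrum is
\begin{equation}\label{deftau}
\tau_\nu(q)=\liminf_{r\to0}\frac{\log\sup\sum_i\nu(B(x_i,r))^q}{\log r}\qquad(q\in\R),
\end{equation}
where the supremum is over families of disjoint closed balls of radius $r$ centered in $I$. The multifractal formalism predicts that the level set of exponent $\delta$ has dimension $\tau_\nu^*(\delta)=\inf_{q}(q\delta-\tau_\nu(q))$.

\subsection*{Atomic multiplicative chaos}

Let $X$ be a log-correlated Gaussian field and let $\gamma_c=\sqrt{2d}$. For $0<\gamma\le\gamma_c$, let $M=M_\gamma$ be the chaos measure associated with $e^{\gamma X}$. It was constructed by Kahane \cite{Ka} for $\gamma<\gamma_c$, and in \cite{DRSV1,DRSV2,JSW} for $\gamma=\gamma_c$. Fix $\alpha\in(0,1)$. Conditionally on $X$, let $\Pi$ be a Poisson process with intensity $M(dx)\,w^{-2}dw$, $w>0$, and set
\begin{equation}\label{defnu}
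\nu=\sum_{(x,w)\in\Pi}w^{1/\alpha}\,\delta_x .
\end{equation}
For $\gamma<\gamma_c$ this is, up to a constant factor, the atomic chaos of Barral, Jin, Rhodes and Vargas \cite{BJRV}. The case $d=2$, $\alpha=\gamma^2/4$ is the dual Liouville measure proposed by Duplantier \cite{Du}. For $\gamma=\gamma_c$, the measure $\nu$ describes the limit of the renormalized exponential $e^{\beta X}$ at the supercritical value $\beta=\gamma_c/\alpha$ \cite{MRV,BH}.

\subsection*{The conjecture and earlier work}

In \cite[Section 6.2]{BJRV} an explicit formula is conjectured for the almost sure $L^q$-spectrum of the atomic chaos, together with the corresponding singularity spectrum. Duplantier and Guitter \cite[Section 8.2]{DG} recently obtained the same prediction for the dual Liouville measure from its moments, and asked for a rigorous almost sure derivation.

The prediction comes from dimension one. Jaffard \cite{Ja} found the spectrum of L\'evy processes, which is linear. Barral and Seuret \cite{BS1} treated L\'evy processes time-changed by a Gibbs measure or a Mandelbrot cascade, whose spectrum has a linear part followed by a concave one. Their proof uses the decomposition of the time change into rescaled copies of itself along a grid, which a general Gaussian chaos does not possess.

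The formalism for the subcritical chaos $M$ itself was proved by Bertacco \cite{Ber}. Given $M$, the set $\{\ld_\nu\le\delta\}$ is essentially a random covering set. The lower bounds known for such sets \cite{JJMS,JMS}, combined with \cite{Ber}, apply to these sublevel sets, one exponent at a time. They do not reach the decreasing part of the spectrum or the upper local dimension. For the supercritical chaos, the scaling of the moments is recorded in \cite[Appendix A]{BH}. Our proofs do not use these results.

\subsection*{The results in short}

Put
\[
a_0=d+\frac{\gamma^2}2,\qquad D=d-\frac{\gamma^2}2,\qquad a_\pm=a_0\pm\gamma\gamma_c,
\]
\begin{equation}\label{deff}
f(a)=d-\frac{(a-a_0)^2}{2\gamma^2}=a-\frac{(a-D)^2}{2\gamma^2}\qquad(a\in\R).
\end{equation}
The parabola $f$ is non-negative exactly on $[a_-,a_+]$ and touches the diagonal at $D$. The assumptions on $X$ and the complete statements, including the value of $\tau_\nu$, are in Section~\ref{main}. For $\gamma<\gamma_c$, the first result is the conjecture of \cite{BJRV}.

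\medskip
\noindent{\bf Theorem A.} {\em With probability one, for all $\delta\ge0$,
\[
\dim\underline E_\nu(\delta)=\tau_\nu^*(\delta)=
\begin{cases}
\alpha\delta&\text{if }0\le\alpha\delta\le D,\\
f(\alpha\delta)&\text{if }D\le\alpha\delta\le a_+,\\
-\infty&\text{if }\alpha\delta>a_+.
\end{cases}
\]}

The linear part disappears if the level sets are defined by an upper limit, or by a true limit as in \cite{Ber}.

\medskip
\noindent{\bf Theorem B.} {\em With probability one, $\dim\overline E_\nu(\delta)=\dim E_\nu(\delta,\delta)=f(\alpha\delta)$ for all $\delta>0$.}
\medskip

Thus the formalism fails for these sets when $0<\alpha\delta<D$. A similar discrepancy is known for inverses of random weak Gibbs measures \cite{Yu}. The lower bounds in both theorems come from the joint spectrum, for which we know of no earlier prediction.

\medskip
\noindent{\bf Theorem C.} {\em With probability one, for all $0\le b_1\le b_2$ with $b_2>0$,
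\[
\dim E_\nu\Big(\frac{b_1}\alpha,\frac{b_2}\alpha\Big)=\min\Big\{f(b_2),\ b_1-\frac{\dist(D,[b_1,b_2])^2}{2\gamma^2}\Big\}.
\]}

The upper bounds rest on an estimate for chains of atoms which holds for any intensity. The lower bounds require to know that, inside most small cubes, an auxiliary chaos follows its limit behavior from the generation of the cube onwards. For Mandelbrot cascades, controls of this type were obtained by Barral and Seuret \cite{BS2} under the name of growth speed, using the independence of the rescaled copies. Theorem~\ref{renewal} below needs no independence, and it allows the auxiliary chaos to change from one step to the next. To reach all exponents at once we let its parameter vary slowly, a device used for branching random walks by Attia and Barral \cite{AB}.

Section~\ref{general} contains the estimates valid for an arbitrary intensity. Section~\ref{main} states and proves the main results, Theorems~\ref{renewal}, \ref{joint} and~\ref{formalism}. Section~\ref{appl} spells them out for the two examples.

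\section{General estimates for stable random measures}\label{general}

In this section $\mu$ is any deterministic finite Borel measure on $V=[-1,2]^d$, $\Pi$ is a Poisson process on $V\times(0,\infty)$ with intensity $\mu(dx)w^{-2}dw$, and $\nu$ is given by \eqref{defnu}. Since $\alpha<1$, the measure $\nu$ is almost surely finite. We call $w$ the weight of the point $(x,w)\in\Pi$.

\subsection{Reduction to the heaviest atom}

Let $\cQ_n$ be the partition of $I$ into dyadic cubes of side $2^{-n}$, half-open except along the upper faces of $I$. The element containing $x$ is $Q_n(x)$. For $Q\in\cQ_n$, let $Q^*$ be the closed concentric cube of side $3\cdot2^{-n}$.

A {\em branch} is a decreasing sequence $P_n\in\cQ_n$. Its limit is the point $x$ common to the closures of the $P_n$. The sets $P_n^*$ decrease, and $B(x,2^{-n})\subset P_n^*\subset B(x,2\sqrt d\,2^{-n})$. So the local dimensions at $x$ of any measure can be computed along $(P_n^*)$.

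For a Borel set $A$, let $W(A)$ be the largest weight of a point of $\Pi$ located in $A$, with $W(A)=0$ if there is none. Then
\begin{equation}\label{lawW}
\PP(W(A)\ge w)=1-e^{-\mu(A)/w}\le\mu(A)/w .
\end{equation}

\begin{proposition}\label{heavy}
With probability one:

\noindent 1. for $n$ large enough and all $Q\in\cQ_n$, $W(Q^*)\ge\mu(Q^*)/n^2$;

\noindent 2. for every branch $(P_n)$ with limit $x$,
\[
\alpha\,\ld_\nu(x)=\liminf_{n\to\infty}\frac{-\log_2W(P_n^*)}n,\qquad
\alpha\,\ud_\nu(x)=\limsup_{n\to\infty}\frac{-\log_2W(P_n^*)}n .
\]
\end{proposition}

\begin{proof}
By \eqref{lawW}, the inequality in item 1 fails for a given cube with probability at most $e^{-n^2}$. The Borel--Cantelli lemma gives item 1.

Fix a rational $b>0$, put $w=2^{-nb}$, and let $\nu'$ be the part of $\nu$ coming from the weights not exceeding $w$. If $\mu(Q^*)\le n^2w$, then
\[
\E\exp\big(w^{-1/\alpha}\nu'(Q^*)\big)=\exp\Big(\frac{\mu(Q^*)}w\int_0^1\big(e^{s^{1/\alpha}}-1\big)\frac{ds}{s^2}\Big)\le e^{Cn^2}.
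\]
Hence $\nu'(Q^*)>n^3w^{1/\alpha}$ has probability at most $e^{Cn^2-n^3}$. By the Borel--Cantelli lemma and item 1, almost surely, for $n$ large and all $Q\in\cQ_n$,
\[
W(Q^*)\le2^{-nb}\quad\Longrightarrow\quad\nu(Q^*)\le n^32^{-nb/\alpha}.
\]
This holds for all rational $b>0$. As $W(Q^*)^{1/\alpha}\le\nu(Q^*)\le\nu(V)$, item 2 follows.
\end{proof}

\subsection{Chains of atoms}

If $\nu$ is heavy around a point throughout a range of scales where $\mu$ is light, the mass must be supplied by a succession of atoms. We show that this costs as much as finding the largest of them in the smallest set.

Fix $b,\eps>0$, and let $n_0=n_0(b,\eps)$ satisfy $2^b\sum_{m\ge n_0}2^{-m\eps}\le1/2$. Consider integers $n_0\le n\le N$, a number $u\ge2^{-nb}$, and Borel sets $A_n\supset\dots\supset A_N$ such that
\begin{equation}\label{light}
\mu(A_m)\le2^{-m(b+\eps)}\qquad\text{for }n\le m<N .
\end{equation}
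Define the event
\begin{equation}\label{event}
\mathcal E=\big\{W(A_n)\ge u,\ \text{ and }W(A_m)\ge2^{-mb}\text{ for }n\le m\le N\big\}.
\end{equation}
For $w>0$, let $j(w)$ be the largest integer $m\ge n$ with $w<2^{-mb}$, and $j(w)=n$ if there is none. On $\mathcal E$, set $w_0=W(A_N)$ and, as long as $w_i<u$, set $w_{i+1}=W(A_{j(w_i)})$. Let $L$ be the first index with $w_L\ge u$.

\begin{proposition}\label{chain}
On $\mathcal E$ the index $L$ is well defined and finite. For every $k\ge0$,
\[
\PP(\mathcal E\cap\{L\ge k\})\le2^{1-k}\mu(A_N)/u .
\]
\end{proposition}

\begin{proof}
If $N=n$, then $L=0$ on $\mathcal E$ and \eqref{lawW} applies. Let $N>n$. For $w\ge2^{-Nb}$ we have $n\le j(w)<N$ and $w\ge2^{-(j(w)+1)b}$. By \eqref{light},
\[
\chi:=\int_{2^{-Nb}}^\infty\mu(A_{j(w)})\frac{dw}{w^2}\le\sum_{m=n}^{N-1}2^{-m(b+\eps)}2^{(m+1)b}\le\frac12 .
\]
On $\mathcal E$ the sequence $(w_i)$ starts at or above $2^{-Nb}$ and increases strictly. Indeed, either $w_i<2^{-j(w_i)b}\le w_{i+1}$, or $j(w_i)=n$ and $w_i<u\le w_{i+1}$. Only finitely many weights exceed $2^{-Nb}$, so $L$ is finite.

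If $L=l$, there are distinct points $(x_0,w_0),\dots,(x_l,w_l)$ of $\Pi$ such that $x_0\in A_N$, $w_l\ge u$, and $w_i\ge2^{-Nb}$, $x_{i+1}\in A_{j(w_i)}$ for $i<l$. By the multivariate Mecke formula \cite[Theorem 4.4]{LP}, the expected number of such tuples is at most $\mu(A_N)\chi^l/u$. It remains to sum over $l\ge k$.
\end{proof}

\subsection{Interlacing of the local dimensions}

\begin{proposition}\label{interlace}
With probability one, every $x\in I$ satisfies $\alpha\,\ld_\nu(x)\le\ld_\mu(x)$ and $\alpha\,\ud_\nu(x)\le\ud_\mu(x)$. If $x$ is not an atom of $\nu$, then
\[
\alpha\,\ld_\nu(x)\le\ld_\mu(x)\le\alpha\,\ud_\nu(x)\le\ud_\mu(x).
\]
\end{proposition}

\begin{proof}
The outer inequalities follow from Proposition~\ref{heavy}. Suppose that $x$ is not an atom and that $\alpha\,\ud_\nu(x)<\ld_\mu(x)$. Put $A_m=Q_m(x)^*$. There are rationals $b,\eps>0$ and an integer $n\ge n_0(b,\eps)$ such that \eqref{light} and \eqref{event} hold for every $N\ge n$, with $u=2^{-nb}$.

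Since $x$ is not an atom, $W(A_m)\to0$. Moreover $j(w)\to\infty$ as $w\to0$. By induction on $i$, when $N\to\infty$ each $w_i$ is eventually defined and tends to $0$. Thus $L\to\infty$.

Now fix $b,\eps,n$ and $k$. A cube $Q\in\cQ_N$ determines sets $A_n\supset\dots\supset A_N=Q^*$, the enlargements of its ancestors. Let $F_{N,k}$ be the event that $\mathcal E\cap\{L\ge k\}$ occurs for some $Q\in\cQ_N$ satisfying \eqref{light}. The sets $Q^*$ have bounded overlap, so Proposition~\ref{chain} gives $\PP(F_{N,k})\le C2^{nb-k}\mu(V)$. By Fatou's lemma, $\bigcap_k\liminf_NF_{N,k}$ has probability zero. The existence of $x$ implies this event for one of countably many triples $(b,\eps,n)$.
\end{proof}

\section{Main results for the atomic chaos}\label{main}

\subsection{Definition}

Let $U$ be an open set containing $V$, and let $X$ be a centered Gaussian field on $U$ with covariance
\[
K(x,y)=\log\frac1{|x-y|}+g(x,y),\qquad g\text{ continuous on }U\times U.
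\]
This covers the kernels of \cite{BJRV}. A dilation only adds a constant to $g$, so the results apply to small cubes in any domain. Fix $\gamma\in(0,\gamma_c]$. If $\gamma=\gamma_c$, we make the usual additional assumption that $g\in H^s_{\rm loc}(U\times U)$ for some $s>d$.

Let $X_r$ be the convolution of $X$ with a smooth, compactly supported probability density at scale $r$. For $|\sigma|<\gamma_c$, the measures $e^{\sigma X_r(x)-\sigma^2\E X_r(x)^2/2}dx$ converge vaguely in probability to a measure $M_\sigma$ \cite{Be,Sh}. For $\sigma=\gamma_c$, under the additional assumption, the same holds after multiplication by $\sqrt{\log(1/r)}$ \cite{JSW,Po}. We use three standard properties, for $\sigma\in(-\gamma_c,\gamma_c)\cup\{\gamma\}$.

\smallskip
\noindent$\bullet$ {\bf (P1)} Almost surely $M_\sigma$ is finite on $V$ and has no atom.

\smallskip
\noindent$\bullet$ {\bf (P2)} Let $\xi_\sigma(q)=(d+\sigma^2/2)q-\sigma^2q^2/2$. For every real $q<2d/\sigma^2$, positive or negative, there is $C$ such that $\E\,M_\sigma(A)^q\le Cr^{\xi_\sigma(q)}$ for all cubes $A\subset V$ of side $r$.

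\smallskip
\noindent$\bullet$ {\bf (P3)} For $|\theta|<\gamma_c$, cubes $Q,A\subset V$ and $\eta\in\R$,
\[
\E\big[M_\theta(Q)M_\sigma(A)^\eta\big]=\int_Q\E\Big[\Big(\int_Ae^{\theta\sigma K(x,y)}M_\sigma(dy)\Big)^\eta\Big]dx .
\]

For (P1) and (P2), see \cite[Section 2]{RV} and \cite[Section 2.2]{Ber} in the subcritical case, and \cite{DRSV1,DRSV2,Po} in the critical case, in particular \cite[Theorem 2.11]{Po}. The uniformity in the position of $A$ follows from Kahane's convexity inequality, because rescaling $A$ to $I$ turns the covariance into $K+\log(1/r)+O(1)$.

Property (P3) is a case of the rooted measure formula \cite{Sh,BP}
\[
\E\int_Q\Phi(x,X)\,M_\theta(dx)=\int_Q\E\,\Phi\big(x,X+\theta K(x,\cdot)\big)\,dx\qquad(\Phi\ge0).
\]
Indeed, by (P1), $M_\sigma(A)=M_\sigma(A\setminus\{x\})$. On $U\setminus\{x\}$ the measure $M_\sigma$ is the almost sure limit of its approximations along a deterministic subsequence. The shift multiplies these by functions which converge to $e^{\theta\sigma K(x,\cdot)}$, locally uniformly on $U\setminus\{x\}$.

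From now on $M=M_\gamma$, and $\nu$ is defined by \eqref{defnu} on $V$. Section~\ref{general} applies conditionally on $X$, with $\mu=M|_V$. We put
\[
\tau(q)=\xi_\gamma(q)-d,\qquad q_c=\gamma_c/\gamma\ge1 .
\]
Then $\tau(1)=0$, $\tau'(1)=D$, $\tau'(\pm q_c)=a_\mp$, $\tau(\pm q_c)=\pm q_ca_\mp$, and $f(a)=\inf_q(qa-\tau(q))$. For a closed interval $J$, let
\[
\psi(J)=\max_{a\in J}\,(f(a)-a)=-\frac{\dist(D,J)^2}{2\gamma^2}.
\]

\subsection{Auxiliary measures}

Let $\Theta=\mathbb Q\cap(-\gamma_c,\gamma_c)$. Only the countably many measures $M_\theta$, $\theta\in\Theta$, are needed besides $M$. Set
\[
\varphi(\theta)=d-\theta^2/2,\qquad a(\theta)=a_0-\gamma\theta,
\]
so that $f(a(\theta))=\varphi(\theta)$, and $a(\Theta)$ is dense in $[a_-,a_+]$.

A cube $Q\in\cQ_n$ is {\em $(\theta,\eps)$-good} if
\[
2^{-n(a(\theta)+\eps)}\le M(Q)\le M(Q^*)\le2^{-n(a(\theta)-\eps)}\quad\text{and}\quad M_\theta(Q)\le2^{-n(\varphi(\theta)-\eps)}.
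\]
Let $G_n(\theta,\eps)$ be the set of $x\in I$ such that $Q_m(x)$ is $(\theta,\eps)$-good for all $m\ge n$. A cube $Q\in\cQ_n$ is {\em $(\theta,\eps)$-ready} if
\[
M_\theta\big(Q\cap G_n(\theta,\eps)\big)\ge2^{-n(\varphi(\theta)+\eps)}.
\]

\subsection{Main results}

\begin{theorem}[{\bf Renewal under a change of parameter}]\label{renewal}
Let $\theta,\sigma\in\Theta$ and $0<\eps\le\varphi(\sigma)$, with $|\theta-\sigma|\le\eps/(2\sqrt d)$. With probability one, the total $M_\theta$-mass of the cubes of $\cQ_n$ which are not $(\sigma,\eps)$-ready tends to $0$.
\end{theorem}

\begin{theorem}[{\bf Joint spectrum}]\label{joint}
With probability one, $\alpha\,\ud_\nu\le a_+$ on $I$, and for all $0\le b_1\le b_2<\infty$ with $b_2>0$,
\[
\dim E_\nu(b_1/\alpha,b_2/\alpha)=F(b_1,b_2):=\min\big\{f(b_2),\ b_1+\psi([b_1,b_2])\big\}.
\]
The set $E_\nu(0,0)$ contains the atoms of $\nu$ in $I$ and has dimension $0$.
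\end{theorem}

\begin{remark}
For any measure, the dimension of $E_\nu(\delta_1,\delta_2)$ is bounded above by $\min(\tau_\nu^*(\delta_1),\tau_\nu^*(\delta_2))$; see \cite{Ba}. Here the bound is attained when $b_2\ge D$. When $0<b_2<D$, it exceeds $F(b_1,b_2)$ by $(D-b_2)^2/(2\gamma^2)$. In particular, $E_\nu(b_1/\alpha,b_2/\alpha)$ is then empty for $b_1<(D-b_2)^2/(2\gamma^2)$.
\end{remark}

\begin{theorem}[{\bf Multifractal formalism}]\label{formalism}
With probability one, for all $q\in\R$ the lower limit in \eqref{deftau} is a limit, and
\begin{equation}\label{Lq}
\tau_\nu(q)=
\begin{cases}
a_+q/\alpha&\text{if }q\le-\alpha q_c,\\
\tau(q/\alpha)&\text{if }-\alpha q_c\le q\le\alpha,\\
0&\text{if }q\ge\alpha.
\end{cases}
\end{equation}
Moreover, the conclusions of Theorems A and B hold.
\end{theorem}

\subsection{Proof of Theorem~\ref{renewal}}

For $\theta\in\Theta$ and $\sigma\in\Theta\cup\{\gamma\}$, set
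\[
\kappa(\theta,\sigma)=d+\frac{\sigma^2}2-\theta\sigma=\varphi(\theta)+\frac{(\sigma-\theta)^2}2 .
\]
Thus $\kappa(\theta,\theta)=\varphi(\theta)$ and $\kappa(\theta,\gamma)=a(\theta)$.

\begin{lemma}\label{dev}
Let $0<\eps\le\varphi(\theta)$ and $\kappa=\kappa(\theta,\sigma)$. Let $\mathcal B_n$ be the set of $Q\in\cQ_n$ such that $M_\sigma(Q)<2^{-n(\kappa+\eps)}$ or $M_\sigma(Q^*)>2^{-n(\kappa-\eps)}$. With probability one, for $n$ large enough,
\[
\sum_{Q\in\mathcal B_n}M_\theta(Q)\le2^{-n\eps^2/(5d)}.
\]
\end{lemma}

We prove the lemma in Section~\ref{proofdev}. Let now $\theta,\sigma,\eps$ be as in Theorem~\ref{renewal}, and write $G_n=G_n(\sigma,\eps)$. Applying the lemma to the pairs $(\sigma,\gamma)$ and $(\sigma,\sigma)$, and summing over the generations $m\ge n$, we get for large $n$
\begin{equation}\label{Gn}
M_\sigma(I\setminus G_n)\le2^{-n\eps^2/(6d)}.
\end{equation}

Put $\kappa=\kappa(\theta,\sigma)$. The assumption on $|\theta-\sigma|$ gives
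\[
\kappa-\varphi(\sigma)=\sigma(\sigma-\theta)\le\frac\eps{\sqrt2},\qquad\kappa-\varphi(\theta)\le\frac{\eps^2}{8d}.
\]
Choose $\eps'\in(0,\varphi(\theta)]$ such that $\eps/\sqrt2+\eps'<\eps$ and $c:=\eps^2/(8d)+2\eps'<\eps^2/(6d)$. Apply the lemma with $\eps'$ to the pairs $(\theta,\theta)$ and $(\theta,\sigma)$. Outside a family of total $M_\theta$-mass $o(1)$, the cubes of $\cQ_n$ satisfy
\[
M_\theta(Q)\le2^{-n(\varphi(\theta)-\eps')},\qquad M_\sigma(Q)\ge2^{-n(\kappa+\eps')}.
\]
For such a cube, $M_\theta(Q)\le2^{nc}M_\sigma(Q)$, and $M_\sigma(Q)\ge2\cdot2^{-n(\varphi(\sigma)+\eps)}$ if $n$ is large. If it is not $(\sigma,\eps)$-ready, then $M_\sigma(Q)\le2M_\sigma(Q\setminus G_n)$. The total $M_\theta$-mass of these cubes is therefore at most $2^{nc+1}M_\sigma(I\setminus G_n)$, which tends to $0$ by \eqref{Gn}. \qed

\subsection{Proof of Lemma~\ref{dev}}\label{proofdev}

We use Markov's inequality with a small exponent under the auxiliary measure, as in \cite[Proposition 1]{BS2}. The moments are computed under the rooted measure, as in \cite[Section 4]{RV}.

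Let $\eta=\eps/(2d)\le1/2$. Since $\sigma^2\le2d$ and $\kappa\ge\varphi(\theta)\ge\eps$,
\begin{equation}\label{expo}
\xi_\sigma(\pm\eta)\mp\eta\theta\sigma\ge\pm\eta\kappa-d\eta^2,\qquad
\eta\kappa-d\eta^2\ge\eta\eps-d\eta^2=\frac{\eps^2}{4d}.
\end{equation}
Fix $n\ge2$, $Q\in\cQ_n$ and $x\in Q$. The set $Q^*\setminus\{x\}$ is covered by the shells $\{y:2^{-m-1}<|y-x|_\infty\le2^{-m}\}$, $m\ge n-1$. On the $m$-th shell, $K(x,y)=m\log2+O(1)$. By the subadditivity of $t\mapsto t^\eta$, (P2) and \eqref{expo},
\[
\E\Big(\int_{Q^*}e^{\theta\sigma K(x,y)}M_\sigma(dy)\Big)^\eta\le C\sum_{m\ge n-1}2^{m\eta\theta\sigma}2^{-m\xi_\sigma(\eta)}\le C'2^{-n(\eta\kappa-d\eta^2)}.
\]
On the other hand, $Q$ contains a cube of side $2^{-n-2}$ at distance at least $2^{-n-2}$ from $x$. On this cube $K(x,y)=n\log2+O(1)$, so
\[
\E\Big(\int_Qe^{\theta\sigma K(x,y)}M_\sigma(dy)\Big)^{-\eta}\le C2^{-n\eta\theta\sigma}2^{-n\xi_\sigma(-\eta)}\le C2^{n(\eta\kappa+d\eta^2)}.
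\]
The constants do not depend on $n$, $Q$ or $x$. We have
\[
\mathbf 1_{\{Q\in\mathcal B_n\}}\le2^{n\eta(\kappa-\eps)}M_\sigma(Q^*)^\eta+2^{-n\eta(\kappa+\eps)}M_\sigma(Q)^{-\eta}.
\]
Multiplying by $M_\theta(Q)$, using (P3) and summing over $Q$, we obtain
\[
\E\sum_{Q\in\mathcal B_n}M_\theta(Q)\le C2^{-n(\eta\eps-d\eta^2)}=C2^{-n\eps^2/(4d)}.
\]
Markov's inequality and the Borel--Cantelli lemma complete the proof. \qed

\subsection{Proof of Theorem~\ref{joint}: upper bounds}

For a non-negative sequence $(u_n)$, write $\gr(u_n)=\limsup_nn^{-1}\log_2u_n$. If $\mathcal F_n\subset\cQ_n$, the natural covering gives
\begin{equation}\label{cover}
\dim\{x\in I:Q_n(x)\in\mathcal F_n\text{ for infinitely many }n\}\le\gr(\#\mathcal F_n).
\end{equation}
When the right-hand side is negative, $\mathcal F_n$ is eventually empty. For a closed interval $J$, bounded or not, let
\[
\cQ_n(J)=\{Q\in\cQ_n:-n^{-1}\log_2M(Q^*)\in J\}.
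\]

\begin{lemma}\label{count}
With probability one, for every closed interval $J$ and every $b\in\R$:

\noindent 1. $\gr(\#\cQ_n(J))\le\max_Jf$;

\noindent 2. $\gr\big(\sum_{Q\in\cQ_n(J)}M(Q^*)\big)\le\psi(J)$;

\noindent 3. $\gr\big(\#\{Q\in\cQ_n(J):W(Q^*)\ge2^{-nb}\}\big)\le b+\psi(J)$.
\end{lemma}

\begin{proof}
We have $q_c\le2d/\gamma^2$. By (P2) and the Borel--Cantelli lemma, almost surely $\gr(\sum_{Q\in\cQ_n}M(Q^*)^q)\le-\tau(q)$ for all rational $q\in(-q_c,q_c)$. Hence $qc-\tau(q)$ bounds $\gr(\#\cQ_n((-\infty,c]))$ if $q\ge0$, and $\gr(\#\cQ_n([c,\infty)))$ if $q\le0$.

For $c\in[a_-,a_0]$, respectively $c\in[a_0,a_+]$, the infimum of these bounds is $f(c)$. For $c<a_-$, respectively $c>a_+$, it is negative, and the family is eventually empty. Together with the trivial bound $f(a_0)=d$, this proves item 1.

For item 2, only $J\cap[a_--1,a_++1]$ matters. Cut it into short intervals and apply item 1 to each.

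For item 3, \eqref{lawW} bounds the conditional expectation of the cardinality, given $X$, by $2^{nb}\sum_{Q\in\cQ_n(J)}M(Q^*)$. Almost surely the cardinality is eventually at most $n^2$ times this quantity. This gives the claim when $b$ and the finite end points of $J$ are rational. The general case follows by monotonicity.
\end{proof}

By item 1, $\ud_M\le a_+$ on $I$. So $\alpha\,\ud_\nu\le a_+$ by Proposition~\ref{interlace}.

\smallskip
\noindent$\bullet$ {\bf Lower level sets.} Let $x\in\underline E_\nu(b_1/\alpha)$ and $c<b_1<b'$. By Proposition~\ref{interlace}, $Q_n(x)\in\cQ_n([c,\infty))$ for all large $n$. By Proposition~\ref{heavy}, $W(Q_n(x)^*)\ge2^{-nb'}$ infinitely often. Use item 3 and \eqref{cover}, and let $c,b'\to b_1$. For all $b_1\ge0$ we get
\begin{equation}\label{U1}
\dim\underline E_\nu(b_1/\alpha)\le b_1+\psi([b_1,\infty)).
\end{equation}
The case $b_1=0$ proves the assertion on $E_\nu(0,0)$, since the atoms lie in this set.

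\smallskip
\noindent$\bullet$ {\bf Upper level sets.} Let $b_2>0$ and $x\in\overline E_\nu(b_2/\alpha)$. Then $x$ is not an atom, so $\ld_M(x)\le b_2\le\ud_M(x)$ by Proposition~\ref{interlace}. For each $\eps>0$, the cube $Q_n(x)$ belongs infinitely often to $\cQ_n((-\infty,b_2+\eps])$, and infinitely often to $\cQ_n([b_2-\eps,\infty))$. Apply item 1 to the first family if $b_2\le a_0$, and to the second otherwise. This yields
\begin{equation}\label{U2}
\dim\overline E_\nu(b_2/\alpha)\le f(b_2).
\end{equation}

\smallskip
\noindent$\bullet$ {\bf Joint level sets.} Fix rationals $\eps>0$, $0<b'\le b$ and $c<b'$, and put $J=[c,b+\eps]$. For $Q\in\cQ_N$, let $A_m$ be the enlargement of its ancestor of generation $m$. Let $\mathcal F_N$ be the set of $Q\in\cQ_N(J)$ for which there exists $n\in[n_0(b,\eps),N]$ such that \eqref{light} and \eqref{event} hold, with $\mu=M$ and $u=2^{-nb'}$. Proposition~\ref{chain} with $k=0$ gives
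\[
\E[\#\mathcal F_N\mid X]\le2N\,2^{Nb'}\sum_{Q\in\cQ_N(J)}M(Q^*).
\]
By item 2, almost surely $\gr(\#\mathcal F_N)\le b'+\psi(J)$ for all choices of these rationals.

Let $x\in E_\nu(b_1/\alpha,b_2/\alpha)$ with $b_2>0$, and suppose that $c<b_1<b'$ and $b>b_2$. Put $A_m=Q_m(x)^*$. For all large $m$ we have $W(A_m)\ge2^{-mb}$ and $M(A_m)\le2^{-mc}$. There are arbitrarily large $n$ with $W(A_n)\ge2^{-nb'}$. For such an $n$, let $N$ be the first index $N\ge n$ with $M(A_N)>2^{-N(b+\eps)}$. It exists because $\ld_M(x)\le b_2$. Then $Q_N(x)\in\mathcal F_N$.

Apply \eqref{cover}, and let $c,b'\to b_1$, $b\to b_2$ and $\eps\to0$. We get
\[
\dim E_\nu(b_1/\alpha,b_2/\alpha)\le b_1+\psi([b_1,b_2]).
\]
With \eqref{U2}, this is the upper bound in Theorem~\ref{joint}.

\subsection{Proof of Theorem~\ref{joint}: lower bound}

The next lemma is one step of a Cantor construction. It changes the parameter from $\theta$ to $\sigma$ and keeps only cubes containing an atom of a prescribed size, at a cost measured by $\lambda$.

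\begin{lemma}\label{step}
With probability one, the following holds for all $\theta,\sigma\in\Theta$ and all rationals $\eps,\eps'>0$, $\lambda\ge0$ such that
\[
\lambda+2\eps\le\varphi(\theta),\qquad\eps'\le\varphi(\sigma),\qquad|\theta-\sigma|\le\eps'/(2\sqrt d).
\]
Let $Q\in\cQ_n$ be $(\theta,\eps)$-ready. For every large enough $N$, there is a probability vector $p$ on the cubes $R\in\cQ_N$ contained in $Q$ such that:

\noindent 1. if $p(R)>0$, then $R$ is $(\sigma,\eps')$-ready, $R$ meets $G_n(\theta,\eps)$, and
\[
W(R)\ge2^{-N(a(\theta)+\eps-\lambda)};
\]
2. for $n\le m\le N$ and $P\in\cQ_m$,
\[
\sum_{R\subset P}p(R)\le8\cdot2^{n(\varphi(\theta)+\eps)}\,2^{-m(\varphi(\theta)-2\eps-\lambda)}.
\]
\end{lemma}

\begin{proof}
There are countably many choices of the parameters and of $Q$. We fix one and condition on $X$. Write $\varphi=\varphi(\theta)$ and $\Lambda=2^{n(\varphi+\eps)}$. Let $\rho$ be the normalized restriction of $M_\theta$ to $Q\cap G_n(\theta,\eps)$. Since $Q$ is ready,
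\[
\rho(P)\le\Lambda2^{-m(\varphi-\eps)}\qquad(P\in\cQ_m,\ m\ge n).
\]
Let $\mathcal R_N$ be the set of $(\sigma,\eps')$-ready cubes $R\in\cQ_N$ with $\rho(R)>0$. By Theorem~\ref{renewal}, $\sum_{R\in\mathcal R_N}\rho(R)\to1$.

The events $H_R=\{W(R)\ge2^{-N(a(\theta)+\eps-\lambda)}\}$, $R\in\mathcal R_N$, are independent. Each such $R$ is $(\theta,\eps)$-good, so by \eqref{lawW} the probability $\pi_R$ of $H_R$ satisfies
\[
\pi_R\ge1-\exp(-2^{-N\lambda})\ge2^{-N\lambda-1}.
\]
Set $Z_R=\rho(R)\mathbf 1_{H_R}/\pi_R$ for $R\in\mathcal R_N$, and $Z_R=0$ otherwise. Set $Z(P)=\sum_{R\subset P}Z_R$. Then $\E Z(P)\le\rho(P)$, and
\[
0\le Z_R\le\Delta:=2\Lambda2^{-N(\varphi-\eps-\lambda)}\le2\Lambda2^{-N\eps}.
\]
The variable $Z(Q)$ has mean tending to $1$ and variance at most $\Delta$. So $\PP(Z(Q)<1/2)\le16\Delta$ for large $N$. Next, $e^t\le1+2t$ on $[0,1]$ gives $\E e^{Z(P)/\Delta}\le e^{2\rho(P)/\Delta}$, whence
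\[
\PP\big(Z(P)>2\rho(P)+N^2\Delta\big)\le e^{-N^2}.
\]
There are at most $2^{dN+1}$ cubes $P$ of generation between $n$ and $N$. By the Borel--Cantelli lemma, for large $N$ we have $Z(Q)\ge1/2$, and $Z(P)\le2\rho(P)+N^2\Delta$ for all of them.

Take $p(R)=Z_R/Z(Q)$. Item 1 is clear. Once $N^2\le2^{N\eps}$,
\[
\sum_{R\subset P}p(R)\le4\Lambda2^{-m(\varphi-\eps)}+4\Lambda2^{-N(\varphi-2\eps-\lambda)}.
\]
This implies item 2, since $m\le N$ and $\varphi-2\eps-\lambda\ge0$.
\end{proof}

We now work on the almost sure event on which Proposition~\ref{heavy}, Lemmas~\ref{count} and~\ref{step}, and Theorem~\ref{renewal} for all rational $\eps$ hold, and on which $M_\theta(I)>0$ for all $\theta\in\Theta$. The rest of the argument is deterministic. It therefore applies to all pairs $(b_1,b_2)$ at once.

Suppose that $F=F(b_1,b_2)\ge0$, and let $c$ be the point of $[b_1,b_2]$ closest to $D$. Then
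\[
F=\min\{f(b_2),\ f(c)-(c-b_1)\}.
\]
In particular $0\le c-b_1\le f(c)$, and both $c$ and $b_2$ lie in $[a_-,a_+]$.

\smallskip
\noindent$\bullet$ {\bf The parameters.} Choose $\vartheta_j,\vartheta_j'\in\Theta$ with $a(\vartheta_j)\to c$ and $a(\vartheta_j')\to b_2$. Choose positive rationals $e_j\to0$ with $2e_j\le\min\{\varphi(\vartheta_j),\varphi(\vartheta_j'),\varphi(\vartheta_{j+1})\}$. Since $\varphi(\vartheta_j)\to f(c)$, there are rationals $l_j\in[0,\varphi(\vartheta_j)-2e_j]$ with $l_j\to c-b_1$.

We form a sequence $(\theta_k,\eps_k,\lambda_k)_{k\ge1}$ by concatenating finite blocks. The $j$-th block starts with $(\vartheta_j,e_j,l_j)$, and we call this index {\em marked}. Its other terms have $\eps_k=e_j$ and $\lambda_k=0$. Along the block, $\theta_k$ moves monotonically through rationals from $\vartheta_j$ to $\vartheta_j'$, stays there for two more terms, and then moves monotonically to $\vartheta_{j+1}$. All steps have length at most $e_j/(2\sqrt d)$. The step between two blocks is zero.

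Write $a_k=a(\theta_k)$ and $\varphi_k=\varphi(\theta_k)=f(a_k)$. By construction and by the concavity of $\varphi$,
\[
\lambda_k+2\eps_k\le\varphi_k,\qquad|\theta_{k+1}-\theta_k|\le\eps_{k+1}/(2\sqrt d),\qquad\eps_k\to0 .
\]
For $k\ge2$ put $\widetilde\lambda_k=\lambda_k+\lambda_{k-1}$. Along the indices $k$ such that $k$ or $k-1$ is marked, $(a_k,\widetilde\lambda_k)\to(c,c-b_1)$. At the other indices $\widetilde\lambda_k=0$, and along some of them $a_k\to b_2$. Moreover $\dist(a_k,[c,b_2])\to0$. As $f$ is concave, it follows that
\begin{equation}\label{limits}
\liminf_k(\varphi_k-\widetilde\lambda_k)\ge F,\qquad\liminf_k(a_k-\widetilde\lambda_k)\ge b_1,\qquad\limsup_k(a_k-\widetilde\lambda_k)\ge b_2 .
\end{equation}

\smallskip
\noindent$\bullet$ {\bf The measure.} By Theorem~\ref{renewal} with $\theta=\sigma=\theta_1$, there is a $(\theta_1,\eps_1)$-ready cube of some generation $n_1$. Give it mass $1$.

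Suppose that the mass is distributed among $(\theta_k,\eps_k)$-ready cubes of generation $n_k$. Choose $n_{k+1}>n_k$ so large that
\begin{equation}\label{nk}
8\cdot2^{n_k(\varphi_k+\eps_k)}\le2^{n_{k+1}\eps_{k+1}},
\end{equation}
and that Lemma~\ref{step} applies to each of these finitely many cubes with
\[
N=n_{k+1},\qquad(\theta,\eps,\lambda)=(\theta_k,\eps_k,\lambda_k),\qquad(\sigma,\eps')=(\theta_{k+1},\eps_{k+1}).
\]
Split the mass of each cube according to the vector $p$. This defines a probability measure $\zeta$ on the set of branches. We write $\zeta(P)$ for the mass of the branches passing through $P$.

For $k\ge2$ and $Q\in\cQ_{n_k}$, item 2 of Lemma~\ref{step} and \eqref{nk} give
\[
\zeta(Q)\le2^{-n_k(\varphi_{k-1}-2\eps_{k-1}-\lambda_{k-1}-\eps_k)}.
\]
For $m\ge n_2$, let $k=k(m)$ be defined by $n_k\le m<n_{k+1}$. A second use of item 2 gives, for $P\in\cQ_m$,
\[
\zeta(P)\le8\cdot2^{n_k(|\varphi_k-\varphi_{k-1}|+2\eps_k+2\eps_{k-1}+\lambda_{k-1})}\,2^{-m(\varphi_k-2\eps_k-\lambda_k)}.
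\]
Since $n_k\le m$, we obtain, uniformly in $P\in\cQ_m$,
\begin{equation}\label{frost}
\zeta(P)\le2^{-m(\varphi_k-\widetilde\lambda_k-o(1))}.
\end{equation}
Also, by item 1, every $P\in\cQ_m$ with $\zeta(P)>0$ meets $G_{n_k}(\theta_k,\eps_k)$. Hence it is $(\theta_k,\eps_k)$-good.

\smallskip
\noindent$\bullet$ {\bf The exponents.} Consider a branch $(P_m)$ with $\zeta(P_m)>0$ for all $m$, and let $x$ be its limit. For large $m$,
\[
W(P_m^*)\ge M(P_m)/m^2\ge2^{-m(a_k+\eps_k)}/m^2 .
\]
By Proposition~\ref{heavy}, $\alpha\,\ud_\nu(x)\le b_2$. Item 1 of Lemma~\ref{step} gives $W(P_{n_{k+1}})\ge2^{-n_{k+1}(a_k+\eps_k-\lambda_k)}$. Taking $k$ marked, we get $\alpha\,\ld_\nu(x)\le b_1$.

For the reverse inequalities, fix $t>0$ and let
\[
\mathcal H_m=\big\{P\in\cQ_m:\zeta(P)>0,\ W(P^*)\ge2^{-m(a_k-\widetilde\lambda_k-t)}\big\}.
\]
These cubes belong to $\cQ_m([a_k-\eps_k,a_k+\eps_k])$. We claim that
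\begin{equation}\label{Hm}
\#\mathcal H_m\le2^{m(\varphi_k-\widetilde\lambda_k-t+o(1))}.
\end{equation}
It suffices to check this along any subsequence of $m$ on which $(a_k,\widetilde\lambda_k)$ has a limit $(a,\lambda)$. Apply item 3 of Lemma~\ref{count} with $J$ shrinking to $a$ and $b$ decreasing to $a-\lambda-t$. The resulting exponent is $f(a)-\lambda-t$, as claimed.

By \eqref{frost} and \eqref{Hm}, $\sum_m\sum_{P\in\mathcal H_m}\zeta(P)<\infty$. So for $\zeta$-almost every branch, $P_m\notin\mathcal H_m$ for all large $m$. Letting $t\to0$ along a sequence and using \eqref{limits}, we get $\alpha\,\ld_\nu(x)\ge b_1$ and $\alpha\,\ud_\nu(x)\ge b_2$.

The image of $\zeta$ under the map sending a branch to its limit is thus a probability measure carried by $E_\nu(b_1/\alpha,b_2/\alpha)$. In particular this set is not empty. A ball of radius $2^{-m}$ meets the closures of at most $4^d$ cubes of $\cQ_m$. By \eqref{frost} and \eqref{limits}, its mass is at most $2^{-m(F-o(1))}$. The mass distribution principle gives $\dim E_\nu(b_1/\alpha,b_2/\alpha)\ge F$. \qed

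\subsection{Proof of Theorem~\ref{formalism}}

We begin with the dimensions. Since $F(b,b)=f(b)$, Theorem B follows from Theorem~\ref{joint} and \eqref{U2}.

The right-hand side of \eqref{U1} equals $b_1$ if $b_1\le D$, and $f(b_1)$ if $b_1\ge D$. For $b_1>0$ it coincides with $F(b_1,\max(b_1,D))$. For $b_1=0$ the level set contains the atoms. So $\dim\underline E_\nu(\delta)$ has the value stated in Theorem A. This value is the Legendre transform of the right-hand side of \eqref{Lq}, which we denote by $T(q)$. It remains to prove \eqref{Lq}.

Let $S_r(q)$ be the supremum in \eqref{deftau}. For suitable $n$ with $2^{-n}$ comparable to $r$,
\[
S_r(q)\le C\sum_{Q\in\cQ_n}\nu(Q^*)^q\quad(q\ge0),\qquad S_r(q)\le\sum_{Q\in\cQ_n}\nu(Q)^q\quad(q<0).
\]
Given $X$, the variable $\nu(A)$ has the law of $M(A)^{1/\alpha}Y$, where $Y$ is a positive $\alpha$-stable variable. It has finite moments of every real order below $\alpha$. By (P2), for $q<\alpha$ both sums have expectation at most $C2^{-n\tau(q/\alpha)}$. Hence, almost surely, $\tau_\nu(p)\ge\tau(p/\alpha)$ for all rational $p<\alpha$.

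If $q/p\ge1$, then $S_r(q)\le S_r(p)^{q/p}$, so $\tau_\nu(q)\ge(q/p)\tau(p/\alpha)$. For $q\ne0$, let $p$ tend to the point of $[-\alpha q_c,\alpha]$ closest to $q$, from the side of $0$. This gives $\tau_\nu(q)\ge T(q)$ for all real $q$.

Conversely, let $b\in(a_-,a_+)$ and $\eps>0$. The set $E_\nu(b/\alpha,b/\alpha)$ has dimension $f(b)$. So for some $r_0>0$, the set of $x\in I$ such that
\[
r^{b/\alpha+\eps}\le\nu(B(x,r))\le r^{b/\alpha-\eps}\qquad\text{for all }r\le r_0
\]
has Hausdorff dimension, hence lower box dimension, greater than $f(b)-\eps$. For every small $r$ it contains the centers of at least $r^{-f(b)+\eps}$ disjoint balls of radius $r$. Therefore
\[
\limsup_{r\to0}\frac{\log S_r(q)}{\log r}\le\inf_{a_-<b<a_+}\big(qb/\alpha-f(b)\big).
\]
For $q\le\alpha$ this infimum is $T(q)$. For $q>\alpha$, a single ball centered at an atom shows that the upper limit is at most $0=T(q)$. \qed

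\section{The dual Liouville measure and the supercritical chaos}\label{appl}

Multiplying the intensity $M$ by a continuous function $h>0$ amounts, in law, to multiplying $\nu$ by $h^{1/\alpha}$. This changes neither the local dimensions nor $\tau_\nu$. So the results do not depend on the normalization of the chaos.

Let first $X$ be the Gaussian free field in a planar domain, $\gamma<2$, $\gamma'=4/\gamma$ and $\alpha=\gamma^2/4$. The function $g$ is smooth inside the domain, and $\nu$ is the dual Liouville measure of parameter $\gamma'$. Theorem~\ref{formalism} gives the spectrum predicted in \cite{BJRV,DG}.

\begin{corollary}
With probability one, for all $\delta\ge0$, the set of points of the domain where the dual Liouville measure has lower local dimension $\delta$ has Hausdorff dimension
\[
\frac{4\delta}{\gamma'^2}\quad\text{if }\delta\le\frac{\gamma'^2}2-2,\qquad
2-\frac{(\delta-2-\gamma'^2/2)^2}{2\gamma'^2}\quad\text{if }\delta\ge\frac{\gamma'^2}2-2 .
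\]
For the upper local dimension, and for the local dimension defined as a limit, the second expression holds for all $\delta>0$.
\end{corollary}

Let next $\beta>\gamma_c$ and $g\in H^s_{\rm loc}$, $s>d$. By \cite[Theorem A]{BH}, which extends \cite{MRV}, the renormalized measures $e^{\beta X_r(x)}dx$ converge in law, for the mollifiers considered there, to the measure \eqref{defnu} with $\gamma=\gamma_c$ and $\alpha=\gamma_c/\beta$, up to a continuous positive density. In this case $D=0$ and the linear part reduces to a point.

\begin{corollary}
Let $\nu$ be the supercritical chaos of parameter $\beta$, and put $f_\beta(\delta)=\gamma_c\delta/\beta-\delta^2/(2\beta^2)$. With probability one,
\[
\tau_\nu(q)=
\begin{cases}
2\gamma_c\beta q&\text{if }\beta q\le-\gamma_c,\\
-(\gamma_c-\beta q)^2/2&\text{if }|\beta q|\le\gamma_c,\\
0&\text{if }\beta q\ge\gamma_c,
\end{cases}
\]
and for all $\delta\ge0$ and $0\le\delta_1\le\delta_2$,
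\[
\dim\underline E_\nu(\delta)=\dim\overline E_\nu(\delta)=f_\beta(\delta),\qquad
\dim E_\nu(\delta_1,\delta_2)=\min\{f_\beta(\delta_1),f_\beta(\delta_2)\}.
\]
\end{corollary}

\end{document}
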